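\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{\indent\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\indent\sc Lemma}
\newtheorem{corollary}[theorem]{\indent\sc Corollary}
\newtheorem{proposition}[theorem]{\indent\sc Proposition}
\newtheorem{conjecture}[theorem]{\indent\sc Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{\indent\sc Definition}
\newtheorem{remark}[theorem]{\indent\sc Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zp}{\mathbb{Z}_{(p)}}
\newcommand{\dk}{\dot\kappa}
\newcommand{\one}{\mathbf{1}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\lcm}{\operatorname{lcm}}

\title{\uppercase{A counterexample to the circuit decomposition conjecture}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $W\subset\R^n$ be a rational subspace and let $\dk_W$ be the least common multiple of the nonzero entries of its circuits. Ekbatani, Natura and V\'egh conjectured that every integral vector of $W$ is a conformal sum of elementary vectors with common denominator $\dk_W$. We disprove this conjecture. No constant multiple of $\dk_W$ is sufficient, even for $n=18$: in our examples every common denominator is at least a constant times $\dk_W^{29/28}$. We also show that the denominator $\dk_W^{\lceil\log_2\dim W\rceil}$ is always sufficient.
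\end{abstract}

\section{Introduction}

A nonzero vector of a subspace $W\subset\R^n$ is called elementary if its support is minimal. Every vector $z\in W$ is a sum of elementary vectors whose signs agree with those of $z$ (see \cite{R}). Such a sum is a conformal circuit decomposition of $z$. The basic example is the decomposition of a circulation in a network into flows along cycles. There an integral circulation has a decomposition with integral summands, and the same holds in the kernel of any totally unimodular matrix.

For a general rational subspace the summands need denominators. The natural measure for them is the lcm circuit imbalance $\dk_W$, the least common multiple of the nonzero entries of all primitive integral elementary vectors. This invariant was studied in \cite{ENV}, following work of Lee \cite{L} and of Appa and Kotnyek \cite{AK}. It is a common denominator for the vertices of all polyhedra cut out in $W$ by integral bounds on the coordinates. Ekbatani, Natura and V\'egh \cite[Section 10]{ENV} conjectured that it plays the same role for decompositions: every $z\in W\cap\Z^n$ should have a conformal circuit decomposition with summands in $\dk_W^{-1}\Z^n$.

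In \cite{ENV} the conjecture was verified for subspaces obtained from kernels of totally unimodular matrices by rescaling the coordinates, and the case where $\dk_W$ is a power of $2$ was discussed. For flows on signed graphs, half-integral decompositions were obtained by Chen, Wang and Zaslavsky \cite{CWZ}.

We show that the conjecture is false. More precisely, we construct explicit $9$-dimensional subspaces $W_M\subset\R^{18}$ and integral vectors $z_M\in W_M$ such that every common denominator of every conformal circuit decomposition of $z_M$ exceeds $\dk_{W_M}$ by a factor tending to infinity with $M$. This factor is at least a constant times $\dk_{W_M}^{1/28}$ (Theorem \ref{main}). The number of summands is not restricted.

The construction has two steps. First we add coordinates to a given subspace, so that the single denominator allowed by the conjecture turns into a separate, much smaller denominator for each of the old coordinates (Proposition \ref{lift}). Then we apply this to a subspace whose nonnegative part is a cone over a hexagon. We attach to each decomposition a number $\theta$ which is positive and small, and we bound the denominator of $\theta$ one prime at a time.

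Section \ref{true} contains two weaker forms of the conjecture which do hold. The first says that there is never an obstruction by congruences alone (Proposition \ref{lattice}). The second gives a decomposition with at most $d=\dim W$ summands and common denominator $\dk_W^{\lceil\log_2 d\rceil}$ (Theorem \ref{upper}).

\section{Terminology and notation}

All subspaces of $\R^n$ are assumed to be {\it rational}, that is, spanned by integral vectors. The {\it support} of $x\in\R^n$ is $\supp x=\{i\ ;\ x_i\ne0\}$. Inequalities between vectors are understood coordinatewise, and $\one=(1,\ldots,1)$. For a subspace $W$ we put $W_+=\{x\in W\ ;\ x\ge0\}$.

A nonzero vector $g\in W$ is {\it elementary} if no nonzero vector of $W$ has support properly contained in $\supp g$. In this case every vector of $W$ supported in $\supp g$ is a multiple of $g$. A {\it circuit} of $W$ is an integral elementary vector whose entries have greatest common divisor $1$. Every elementary vector is a multiple of a circuit.

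A vector $g$ {\it conforms} to $z$ if $g_iz_i>0$ for all $i\in\supp g$. A {\it conformal circuit decomposition} of $z\in W$ is an expression $z=g^1+\cdots+g^h$ in which all the $g^k$ are elementary vectors of $W$ conforming to $z$. A positive integer $D$ is a {\it denominator} of this decomposition if $Dg^k\in\Z^n$ for all $k$.

For a prime $p$ we denote by $v_p$ the $p$-adic valuation, and by $\Zp$ the ring of rational numbers of nonnegative valuation.

\section{Definitions and background on circuit imbalances}

\begin{definition}[see \cite{ENV}]
The {\it lcm circuit imbalance} $\dk_W$ of a subspace $W$ is the least common multiple of all nonzero entries of all circuits of $W$.
\end{definition}

\begin{conjecture}[{\cite[Section 10]{ENV}}]\label{conj}
For any subspace $W\subset\R^n$, every $z\in W\cap\Z^n$ has a conformal circuit decomposition with at most $n$ summands and with denominator $\dk_W$.
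\end{conjecture}

We shall use two standard facts (see \cite{R}, \cite{ENV}). First, the nonnegative elementary vectors of $W$ are exactly the generators of the extreme rays of the cone $W_+$. Second, let $A$ be an integral $r\times m$ matrix with $r<m$, and denote by $\Delta_I$ the absolute value of its minor on an $r$-element set $I$ of columns. If all the $\Delta_I$ are nonzero, then by Cramer's rule the elementary vectors of $\ker A$ are the nonzero multiples of vectors $x$ of the form
\begin{equation}\label{cramer}
x_i=\pm\Delta_{J\setminus\{i\}}\quad(i\in J),\qquad x_i=0\quad(i\notin J),
\end{equation}
with suitable signs, where $J$ runs over the sets of $r+1$ columns.

\begin{lemma}\label{ratio}
Let $K$ be a positive integer. Then $\dk_W$ divides $K$ if and only if $Kg_b/g_a\in\Z$ for every elementary vector $g$ of $W$ and all $a,b\in\supp g$.
\end{lemma}

\begin{proof}
The ratios do not change under scaling, so we may take $g$ to be a circuit. The entries of $g$ have greatest common divisor $1$. Hence $g_a$ divides all the numbers $Kg_b$ if and only if it divides $K$.
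\end{proof}

Now we describe the first step of the construction. Let $A$ be as above, with all $\Delta_I\ne0$, and let $V=\ker A\subset\R^m$. For $e=1,\ldots,m$ put
\begin{equation}\label{KBP}
K=\lcm_I\,\Delta_I,\qquad B_e=\lcm_{I\ni e}\,\Delta_I,\qquad P_e=K/B_e.
\end{equation}
Consider the subspace
$$
W(A)=\{(x,y,s)\in V\times\R^m\times\R^m\ ;\ P_ey_e=x_e+s_e\ \mbox{ for all }e\}
$$
of $\R^{3m}$. It has dimension $\dim V+m$ and contains the nonnegative integral vector
$$
z(A)=\bigl(\one,\ \one,\ (P_1-1,\ldots,P_m-1)\bigr)
$$
whenever $\one\in V$.

\begin{proposition}\label{lift}
$(1)$ Each $P_e$ divides $\dk_{W(A)}$, and $\dk_{W(A)}$ divides $K$.

$(2)$ Assume that $\one\in V$, and let $c^1,\ldots,c^q$ be the nonnegative circuits of $V$. If $z(A)$ has a conformal circuit decomposition with denominator $D$, then there are rational numbers $\lambda_1,\ldots,\lambda_q\ge0$ such that
\begin{equation}\label{coarse}
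\sum_{j}\lambda_jc^j=\one\qquad\mbox{and}\qquad \frac{D\lambda_jc^j_e}{P_e}\in\Z\quad\mbox{for all }j,e.
\end{equation}
In particular, each $P_e$ divides $D$.
\end{proposition}

\begin{proof}
We first list the elementary vectors of $W(A)$. Let $u^e$ be the vector with $y_e=1$, $s_e=P_e$ and all other coordinates zero. It is a circuit, and every elementary vector with $x=0$ is a multiple of some $u^e$.

Let $g=(x,y,s)$ be elementary with $x\ne0$. The support of $g$ cannot contain that of $u^e$, so $y_es_e=0$ for all $e$. Thus for each $e$ we have
\begin{equation}\label{choice}
(y_e,s_e)=(x_e/P_e,\,0)\qquad\mbox{or}\qquad (y_e,s_e)=(0,\,-x_e).
\end{equation}
Moreover, $x$ is elementary in $V$. Indeed, suppose that a nonzero $x'\in V$ has strictly smaller support. Extending $x'$ by the same choices in \eqref{choice}, we would get a nonzero vector of $W(A)$ with support strictly smaller than that of $g$.

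(1) The circuit $u^e$ shows that $P_e$ divides $\dk_{W(A)}$, and its nonzero entries divide $K$. Now let $g$ be elementary with $x\ne0$, scaled so that $x$ has the form \eqref{cramer}. By \eqref{choice}, any two nonzero entries of $g$ can be written as
$$
\alpha=\pm\frac{\Delta_{J\setminus\{i\}}}{Q},\qquad
\beta=\pm\frac{\Delta_{J\setminus\{e\}}}{Q'},
$$
where $i,e\in J$, $Q\in\{1,P_i\}$ and $Q'\in\{1,P_e\}$. Then
$$
\frac{K\beta}{\alpha}=\pm\,Q\cdot\frac{P_e}{Q'}\cdot\frac{B_e\,\Delta_{J\setminus\{e\}}}{\Delta_{J\setminus\{i\}}}.
$$
If $i=e$, the two minors cancel. If $i\ne e$, then $e\in J\setminus\{i\}$, so $\Delta_{J\setminus\{i\}}$ divides $B_e$. In both cases $K\beta/\alpha\in\Z$, and Lemma \ref{ratio} applies.

(2) All summands of the decomposition are nonnegative. By \eqref{choice}, a summand with $x\ne0$ is therefore a positive multiple of one of the vectors
$$
\bigl(c^j,\ (c^j_1/P_1,\ldots,c^j_m/P_m),\ 0\bigr).
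$$
Let $\lambda_j$ be the total coefficient of this vector. The $x$-coordinates give the first equation of \eqref{coarse}. A sum of vectors of $D^{-1}\Z^{3m}$ lies in $D^{-1}\Z^{3m}$, so the $\lambda_j$ are rational and the $y$-coordinates give the second condition. Summing that condition over $j$, we obtain $D/P_e\in\Z$.
\end{proof}

\begin{remark}
For $D=K$ the second condition of \eqref{coarse} reads $B_e\lambda_jc^j_e\in\Z$. So, if Conjecture \ref{conj} holds for $W(A)$, then the vector $\one\in V$ has a decomposition in which the denominators of the $e$-th coordinates come only from the minors containing the column $e$.
\end{remark}

\section{Denominators in a cone over a hexagon}

Fix an integer $M\ge5$, put $N=M^2+3M$, and consider the matrix
$$
A_M=\begin{pmatrix}
-6&7&-1&0&M&-M\\
M+2&-M-2&0&1&3&-4\\
1&-1&1&-1&1&-1
\end{pmatrix}.
$$
Each row sums to zero, so $V=\ker A_M$ contains $\one$. Up to sign, the columns are the vectors $(p_i,1)$, where
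$$
\begin{array}{lll}
p_1=(-6,M+2),\quad& p_3=(-1,0),\quad& p_5=(M,3),\\
p_2=(-7,M+2),& p_4=(0,-1),& p_6=(M,4).
\end{array}
$$
Hence $\Delta_{ijk}=|\det(p_j-p_i,\,p_k-p_i)|$, and the twenty minors are as follows:
$$
\begin{array}{llll}
\Delta_{234}=M-4,&\Delta_{134}=M-3,&\Delta_{126}=M-2,&\Delta_{125}=M-1,\\
\Delta_{456}=M,&\Delta_{356}=M+1,&\Delta_{123}=M+2,&\Delta_{124}=M+3,\\
\Delta_{345}=M+4,&\Delta_{346}=M+5,&\Delta_{156}=M+6,&\Delta_{256}=M+7,\\[3pt]
\Delta_{135}=N+17,&\Delta_{235}=N+20,&\Delta_{136}=N+22,&\Delta_{145}=N+24,\\
\Delta_{236}=N+26,&\Delta_{245}=N+28,&\Delta_{146}=N+30,&\Delta_{246}=N+35.
\end{array}
$$
They are all nonzero. We keep the notation \eqref{KBP} and put
$$
W_M=W(A_M)\subset\R^{18},\qquad z_M=z(A_M),\qquad \Gamma=\lcm(1,2,\ldots,63).
$$
Note that $\dim W_M=9$ and that $\Gamma$ does not depend on $M$.

\begin{theorem}\label{main}
Let $D$ be a denominator of a conformal circuit decomposition of $z_M$, with any number of summands. Then
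$$
D>\frac{M}{3\Gamma^2}\,\dk_{W_M}\ge\frac{1}{9\Gamma^2}\,\dk_{W_M}^{29/28}.
$$
Moreover, $\dk_{W_M}\ge M/\Gamma$.
\end{theorem}

We need three lemmas. The first says that the minors are nearly coprime.

\begin{lemma}\label{coprime}
For every prime $p$ there is a triple $I$ such that $v_p(\Delta_{I'})\le v_p(\Gamma)$ for all triples $I'\ne I$. Consequently, $v_p(B_e)\le v_p(\Gamma)$ for all $e\notin I$, and $K$ divides $\Gamma\cdot\lcm(P_1,\ldots,P_6)$.
\end{lemma}

\begin{proof}
We claim that the greatest common divisor of any two of the twenty minors is at most $63$. Two minors of the form $M+k$ have a nonzero difference of absolute value at most $11$. For two minors of the form $N+l$ the same holds with $18$ in place of $11$. Finally,
$$
N+l\equiv k^2-3k+l\pmod{M+k},
$$
and $15\le k^2-3k+l\le63$ for integers $-4\le k\le7$ and $17\le l\le35$. This proves the claim, so each of these greatest common divisors divides $\Gamma$.

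Choose $I$ with $v_p(\Delta_I)$ maximal. For $I'\ne I$ we have
$$
v_p(\Delta_{I'})=v_p(\gcd(\Delta_I,\Delta_{I'}))\le v_p(\Gamma).
$$
If $e\notin I$, then $\Delta_I$ does not occur in the definition of $B_e$. Hence $v_p(B_e)\le v_p(\Gamma)$, that is, $v_p(K)\le v_p(\Gamma P_e)$. Since $p$ is arbitrary, the last statement follows.
\end{proof}

From now on the indices $1,\ldots,6$ are read modulo $6$. Multiplication by $A_M$ shows that the following vectors lie in $V$:
$$
\begin{array}{l@{\ =\ (}cccccc@{).}}
c^1&0,&0,&M,&M+1,&M+5,&M+4\\
c^2&M,&0,&0,&M+6,&N+30,&N+24\\
c^3&M+7,&M+6,&0,&0,&M-2,&M-1\\
c^4&N+26,&N+22,&M-2,&0,&0,&M+2\\
c^5&M-4,&M-3,&M+3,&M+2,&0,&0\\
c^6&0,&M+4,&N+28,&N+20,&M-4,&0
\end{array}
$$
The support $J_j$ of $c^j$ is the complement of $\{j,j+1\}$, and
\begin{equation}\label{entries}
c^j_e=\Delta_{J_j\setminus\{e\}}\qquad(e\in J_j).
\end{equation}
So the $c^j$ are nonnegative elementary vectors. The pointed cone $V_+$ has dimension $3$ and at most six facets, hence at most six extreme rays. Therefore the $c^j$ generate all its extreme rays. They need not be primitive. This does no harm, because \eqref{coarse} involves only the products $\lambda_jc^j$.

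For $\lambda=(\lambda_1,\ldots,\lambda_6)$ put
$$
\theta(\lambda)=M\lambda_2+\lambda_3+(M+2)\lambda_4.
$$

\begin{lemma}\label{small}
If $\lambda\ge0$ and $\sum_j\lambda_jc^j=\one$, then $0<\theta(\lambda)<3/M$.
\end{lemma}

\begin{proof}
The fifth coordinate gives $\lambda_2\le1/(N+30)$. The first coordinate gives $\lambda_3\le1/(M+7)$ and $\lambda_4\le1/(N+26)$. So each of the three terms of $\theta(\lambda)$ is less than $1/M$.

Suppose that $\theta(\lambda)=0$. Then $\lambda_2=\lambda_3=\lambda_4=0$, and the first coordinate gives $\lambda_5=1/(M-4)$. The second coordinate of $\sum_j\lambda_jc^j$ is then at least $(M-3)/(M-4)>1$, a contradiction.
\end{proof}

The next lemma shows that any two consecutive coefficients can be eliminated from $\theta$ without introducing denominators.

\begin{lemma}\label{elim}
For every $k\in\Z/6\Z$ there are integers $n_0$ and $n_j$, $j\ne k-1,k$, such that
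$$
\theta(\lambda)=n_0+\sum_{j\ne k-1,\,k}n_j\lambda_j
$$
whenever $\sum_j\lambda_jc^j=\one$.
\end{lemma}

\begin{proof}
For $x\in V$ and $0\le j\le 6$ put $\sigma_j(x)=\sum_{i=1}^j(-1)^{i-1}x_i$. The last row of $A_M$ shows that $\sigma_6=\sigma_0=0$ on $V$. So the index of $\sigma_j$ can be read modulo $6$, and $\sigma_k(x)-\sigma_{k-1}(x)=\pm x_k$ for all $k$. The numbers $\sigma_j(c^j)$, $j=1,\ldots,6$, are equal to $0,\,M,\,1,\,M+2,\,0,\,0$. Hence $\theta(\lambda)=\sum_j\lambda_j\sigma_j(c^j)$. Applying $\sigma_k$ to the equation $\sum_j\lambda_jc^j=\one$ and subtracting, we get
$$
\theta(\lambda)=\sigma_k(\one)+\sum_j\bigl(\sigma_j(c^j)-\sigma_k(c^j)\bigr)\lambda_j.
$$
All coefficients here are integers. The coefficient of $\lambda_k$ is zero, and that of $\lambda_{k-1}$ is $\pm c^{k-1}_k=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{lift}(2), there is a rational vector $\lambda\ge0$ satisfying \eqref{coarse}, and all the $P_e$ divide $D$. By Lemma \ref{coprime}, the number
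$$
t=\Gamma^2D/K
$$
is then a positive integer. We shall prove that $t\,\theta(\lambda)\in\Z$.

Fix a prime $p$ and let $I$ be the triple given by Lemma \ref{coprime}. Call an index $j$ {\it exceptional} if $I\subset J_j$. This means that the edge $\{j,j+1\}$ of the $6$-cycle lies in the complement of $I$. Three vertices of a $6$-cycle span at most two edges, and if they span two, then these edges are consecutive. So there is a $k$ such that every exceptional index equals $k-1$ or $k$.

Let $j\ne k-1,k$. Since $J_j$ has four elements, we can choose $e\in J_j\setminus I$. Then $v_p(B_e)\le v_p(\Gamma)$. As $j$ is not exceptional, we have $J_j\setminus\{e\}\ne I$, and \eqref{entries} gives $v_p(c^j_e)\le v_p(\Gamma)$. Since $K=B_eP_e$, we can write
$$
t\lambda_j=\frac{\Gamma}{B_e}\cdot\frac{\Gamma}{c^j_e}\cdot\frac{D\lambda_jc^j_e}{P_e}.
$$
The first two factors lie in $\Zp$, and the third is an integer by \eqref{coarse}. Thus $t\lambda_j\in\Zp$ for all $j\ne k-1,k$. By Lemma \ref{elim}, it follows that $t\,\theta(\lambda)\in\Zp$.

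This holds for every prime, so $t\,\theta(\lambda)\in\Z$. By Lemma \ref{small}, we have $1\le t\,\theta(\lambda)<3t/M$. Together with Proposition \ref{lift}(1), this gives
$$
D=\frac{tK}{\Gamma^2}>\frac{M}{3\Gamma^2}\,K\ge\frac{M}{3\Gamma^2}\,\dk_{W_M}.
$$

Twelve of the minors are at most $M+7\le3M$, and the other eight are at most $(M+7)^2$. Hence $\dk_{W_M}\le K\le(3M)^{28}$, which gives the second inequality. Finally, all the $P_e$ divide $\dk_{W_M}$, so Lemma \ref{coprime} yields $\Gamma\dk_{W_M}\ge K\ge M$.
\end{proof}

\begin{corollary}
Conjecture \ref{conj} fails for $W_M$ whenever $M\ge3\Gamma^2$. More generally, for any constant $C$ and any $\varepsilon<1/28$, there are a subspace $W\subset\R^{18}$ and a vector $z\in W\cap\Z^{18}$ with no conformal circuit decomposition of denominator at most $C\dk_W^{1+\varepsilon}$.
\end{corollary}

\begin{proof}
The first statement follows from the first inequality of Theorem \ref{main}. The second follows from the second inequality, since $\dk_{W_M}$ tends to infinity with $M$.
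\end{proof}

\section{Weaker forms of the conjecture}\label{true}

Apart from the bound on the number of summands, Conjecture \ref{conj} says that $\dk_Wz$ lies in the monoid generated by the circuits conforming to $z$. We first show that it always lies in the group which they generate.

In both proofs below we use the following reduction. Given $z\ne0$, replace $W$ by its subspace of vectors supported in $\supp z$. Elementary vectors of this subspace are elementary in $W$, so $\dk_W$ is replaced by a divisor. After deleting the zero coordinates and changing signs, we may assume that all coordinates of $z$ are positive.

\begin{proposition}\label{lattice}
For every $z\in W\cap\Z^n$, the vector $\dk_Wz$ is an integral linear combination of circuits conforming to $z$.
\end{proposition}

\begin{proof}
It suffices to find, for every prime $p$, such a combination with coefficients in $\Zp$. This follows from the next statement, applied to the nonnegative circuits of $W$ with $k=v_p(\dk_W)$.

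\medskip
\noindent $(*)$ Let $U\subset\R^m$ be a subspace containing a vector with positive coordinates. Let $C$ be a finite set of rational generators of extreme rays of $U_+$, containing a generator of each such ray. If all nonzero entries of the vectors of $C$ have valuations in $[0,k]$, then the $\Zp$-span of $C$ contains $p^k(U\cap\Zp^m)$.
\medskip

We prove $(*)$ by induction on $\dim U$, the case $U=0$ being trivial. Let $h$ be the least valuation of a nonzero entry of a vector of $C$. Replacing $C$ by $p^{-h}C$ and $k$ by $k-h$, we may assume that some $c\in C$ has an entry of valuation $0$.

Let $\pi$ be the projection which deletes the coordinates in $\supp c$. Since $c$ is elementary, the kernel of $\pi$ on $U$ is $\R c$. If $x\in U$ and $\pi(x)\ge0$, then $x+ac\ge0$ for large $a$. Hence $\pi(U)_+=\pi(U_+)$, and each extreme ray of $\pi(U)_+$ is generated by an element of $\pi(C)$. So the induction hypothesis applies to $\pi(U)$ and a subset of $\pi(C)$.

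Thus for $x\in U\cap\Zp^m$ there is a $\Zp$-combination $x'$ of elements of $C$ with $\pi(p^kx-x')=0$. Then $p^kx-x'=\mu c$ for some $\mu$. The left-hand side lies in $\Zp^m$ and $c$ has an entry of valuation $0$, so $\mu\in\Zp$.
\end{proof}

Subtracting one circuit at a time may multiply the denominator by $\dk_W$ at each of $\dim W$ steps. We do better by splitting $z$ between two faces of half the dimension. Splittings of this kind are known for real points of polytopes (see, for example, \cite{D}); here we also keep track of the denominators.

\begin{theorem}\label{upper}
Let $\dim W=d\ge1$. Then every $z\in W\cap\Z^n$ has a conformal circuit decomposition with at most $d$ summands and with denominator $\dk_W^{\lceil\log_2d\rceil}$.
\end{theorem}

\begin{proof}
We use induction on $d$. The cases $z=0$ and $d=1$ are clear. So we may assume that $d\ge2$ and that all coordinates of $z$ are positive.

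Consider the $d$-dimensional polytope $Q=\{y\in W\ ;\ 0\le y\le z\}$. Relax its $2n$ inequalities by sufficiently small generic positive amounts. We obtain a polytope $Q'$ with exactly $d$ tight inequalities at each vertex. The coordinates occurring in them are linearly independent on $W$, and the corresponding $d$ unperturbed equations define a point of $Q$.

A vertex of $Q'$ minimizing $\sum y_i$ is close to $0$, so all its tight inequalities are lower bounds. A vertex maximizing $\sum y_i$ is close to $z$, so all its tight inequalities are upper bounds. Along an edge of $Q'$ the number of tight lower bounds changes by at most one. Since the graph of $Q'$ is connected, this number equals $\lceil d/2\rceil$ at some vertex. Thus there are a point $y\in Q$ and disjoint sets $S,T$ of sizes $\lceil d/2\rceil$ and $\lfloor d/2\rfloor$ such that the coordinates in $S\cup T$ form a basis of $W^*$ and
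$$
y_i=0\quad(i\in S),\qquad y_i=z_i\quad(i\in T).
$$

Let $\{g^i\}_{i\in S\cup T}$ be the dual basis of $W$. Each $g^i$ vanishes on $d-1$ independent coordinates, so it is elementary. Since $g^i_i=1$, Lemma \ref{ratio} gives $\dk_Wg^i\in\Z^n$. As $y=\sum_{i\in T}z_ig^i$, the nonnegative vectors $\dk_Wy$ and $\dk_W(z-y)$ are integral. They lie in the subspaces of $W$ defined by the vanishing of the coordinates in $S$ and in $T$, respectively. These subspaces have dimensions $\lfloor d/2\rfloor$ and $\lceil d/2\rceil$, and their circuits are circuits of $W$. It remains to apply the induction hypothesis to both vectors and to note that $\lceil\log_2\lceil d/2\rceil\rceil=\lceil\log_2d\rceil-1$.
\end{proof}

\begin{remark}
By Theorems \ref{main} and \ref{upper}, in dimension $9$ the necessary denominators are bounded by a power of $\dk_W$, and the best exponent lies between $29/28$ and $4$. We do not determine this exponent. We also do not know whether the denominators can be bounded by a function of $\dk_W$ alone, independently of the dimension.
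\end{remark}

\end{document}
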